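\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\begin{center}
{\Large\bf Integral tests for the extinction of\\[4pt] large Fleming--Viot systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\noindent{\bf Abstract.}
We study $N$ particles that follow a diffusion on $(0,1]$ and, on hitting $0$, jump onto another particle chosen at random. The system becomes extinct if these jumps accumulate in finite time. Under a doubling condition, which Brownian motion with any continuous drift towards $0$ satisfies, we give a necessary and sufficient integral test for all large systems to avoid extinction. When the test fails, systems of every size become extinct. A second test decides whether the particles converge to $0$. The two tests differ, so a system can be extinguished without becoming extinct.
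\end{quote}

\section{Introduction and main results}\label{s1}

Fleming--Viot particle systems approximate Markov processes conditioned on survival and their quasi-stationary distributions; see \cite{BHM,V14}. The particles move independently, and a particle that is killed restarts at the position of another one. This defines the system only up to the limit $\tau_\infty$ of the jump times. The event $\{\tau_\infty<\infty\}$ is called extinction, and it must be excluded before the system can be used.

For Brownian motion and regular diffusions, extinction has been excluded under assumptions on the boundary of the domain in \cite{BBF,GK,V11,V14}. Kwa\'snicki \cite{K} excluded it, for almost every initial state, for two particles driven by a symmetric Hunt process with finite reference measure. Lin and Lu \cite{LL} recently showed that, for each $N\ge3$, a system of $N$ Brownian particles can become extinct in a suitable bounded domain of $\mathbb R^3$.

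In dimension one the difficulty comes from coefficients that are singular at the boundary. The closest earlier work is by Bieniek, Burdzy and Pal \cite{BBP}. For Bessel processes of dimension $\nu$, they proved that two particles become extinct if and only if $\nu<0$, and that $N$ particles do not when $N\nu\ge2$. Kolb and Liesenfeld \cite{KL} obtained a criterion based on the self-similarity of Bessel processes, and showed that three particles survive for some negative $\nu$. To our knowledge, non-extinction has not been proved for any $N\ge4$ when the speed measure is infinite near the boundary.

As pointed out in \cite{BBP}, the limit theorems only require non-extinction for all sufficiently large $N$. It was asked there whether this always holds, and the answer was shown to be negative: a drift of order $-x^{-a}$ with $a>1$ causes extinction for every $N$. This leaves open the question of which diffusions do give well-defined large systems. We answer it for a class that includes Brownian motion with an arbitrary continuous drift towards the boundary.

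Let $m$ be a positive continuous function on $(0,1]$ such that
\[
h(y):=\int_0^y z\,m(z)\,\dd z<\infty,\qquad 0<y\le1 .
\]
Let $Z$ be the diffusion with generator $L=m(y)^{-1}\dd^2/\dd y^2$, reflected at $1$ and stopped at $0$. Thus
\begin{equation}\label{sde}
\dd Z_t=\sqrt{2/m(Z_t)}\,\dd B_t-\dd A_t ,
\end{equation}
where $B$ is a Brownian motion and $A$ increases only when $Z=1$. Any nondegenerate diffusion on $(0,1]$ with continuous coefficients that is reflected at $1$ and reaches $0$ has this form in its natural scale. The number $h(y)$ is the expected time that $Z$, started at $y$, spends below $y$ before it hits $0$.

\begin{definition}
Let $N\ge2$ and $x\in(0,1]^N$. Under $\PP_x$, the coordinates of the Fleming--Viot system $Y=(Y^1,\dots,Y^N)$ start from $x$ and move as independent copies of $Z$. A particle that hits $0$ jumps to the position of one of the other $N-1$ particles, chosen uniformly and independently of the past, and begins a new \emph{life}. Let $\tau_1<\tau_2<\cdots$ be the jump times, and put
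\[
\tau_\infty:=\lim_{k\to\infty}\tau_k,\qquad M_t:=\max_{i\le N}Y^i_t,\quad t<\tau_\infty .
\]
The system becomes \emph{extinct} if $\tau_\infty<\infty$. It becomes \emph{extinguished} if $\tau_\infty=\infty$ and $M_t\to0$.
\end{definition}

The hitting time of $0$ by $Z$ has no atoms, so two particles never hit $0$ together. The process $M$ is continuous and positive on $[0,\tau_\infty)$, and $M_t\to0$ on the event of extinction (Lemma \ref{l:zero}). We write $M_t\to0$ for convergence as $t\uparrow\tau_\infty$. The word ``extinguished'' is borrowed from the theory of nonlinear branching processes \cite{LYZ}.

Throughout the paper we assume that for some $D\ge2$,
\begin{equation}\label{D}
h(2y)\le D\,h(y),\qquad 0<y\le1/2 .
\end{equation}
This holds with $D=4$ when $m$ is nonincreasing, which is the case for Brownian motion with a drift towards $0$. It also holds for all Bessel processes of dimension less than $2$. For $p\ge1$ define
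\[
S_p:=\int_0^1\frac{\dd y}{h(y)^p},\qquad
I_p:=\int_0^1 m(y)\int_0^y\Big(\frac{h(y)}{h(z)}\Big)^p\dd z\,\dd y .
\]
Note that $S_p=\infty$ implies $I_p=\infty$. Our first theorem is the test for extinction.

\begin{theorem}\label{T1}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $I_p=\infty$ for some $p\ge1$;
\item[(b)] for all sufficiently large $N$, $\PP_x\{\tau_\infty=\infty\}=1$ for every $x$;
\item[(c)] $\PP_x\{\tau_\infty=\infty\}>0$ for some $N\ge2$ and some $x$.
\end{itemize}
If they fail, then $\sup_x\EE_x[\tau_\infty]<\infty$ for every $N\ge2$.
\end{theorem}

The second theorem decides whether the particles converge to the boundary, in finite or infinite time.

\begin{theorem}\label{T2}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $S_p=\infty$ for some $p\ge1$;
\item[(b)] for all sufficiently large $N$, $\PP_x\{M_t\to0\}=0$ for every $x$;
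\item[(c)] $\PP_x\{M_t\to0\}<1$ for some $N\ge2$ and some $x$.
\end{itemize}
\end{theorem}

Together the theorems classify the boundary for large systems. There is extinction if every $I_p$ is finite. The system is extinguished if every $S_p$ is finite but some $I_p$ is infinite. It does not converge to $0$ if some $S_p$ is infinite. In terms of the drift we obtain the following.

\begin{corollary}\label{C}
Let the driving process solve $\dd X_t=\dd B_t-g(X_t)\,\dd t$ on $(0,1]$, with reflection at $1$, where $g\ge0$ is continuous on $(0,1]$.
\begin{itemize}
\item[(i)] If $\sup_{u}ug(u)<\infty$, then for all large $N$ the system almost surely becomes neither extinct nor extinguished.
\item[(ii)] If $g$ is positive and $C^1$, and $g(u)\to\infty$ and $g'(u)/g(u)^2\to0$ as $u\to0$, then the system becomes extinct almost surely for every $N\ge2$.
\end{itemize}
\end{corollary}

Part (ii) covers the powers $u^{-a}$, $a>1$, of \cite{BBP}. It also covers much weaker drifts, such as $g(u)=u^{-1}\log\log(3/u)$. The next example shows that the intermediate case occurs.

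\begin{example}\label{Ex}
Let $\varepsilon_k=\e^{-k!}$, $z_k=\e^{-(2k)!}$ and $m(y)=\sum_{k\ge1}\varepsilon_kz_k^{-2}\e^{-y/z_k}$. Then $I_1=\infty$ and $S_p<\infty$ for all $p$. Hence all large systems are almost surely extinguished.
\end{example}

\begin{remark}
(i) The integrals $S_p$ and $I_p$ are those of Feller's boundary classification for the diffusion with scale density $h^{-p}$ and speed density $h^pm$.

(ii) The proofs give more than the statements. For each $N$, the finiteness of $I_p$ for a single exponent $p=p(N,D)$ implies extinction. For each $p$, the condition $I_p=\infty$ excludes extinction for $N\ge N_0(p,D)$. The same holds for $S_p$ and convergence to $0$. See Propositions \ref{p:ext} and \ref{p:non}.

(iii) We do not determine the exact set of $N$ for which a given diffusion leads to extinction, as is asked in \cite{BBP} for Bessel processes. We also do not know whether \eqref{D} can be removed.
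\end{remark}

Both directions use test functions and supermartingales, in the manner of the criteria of Chen \cite{Chen} and of Meyn and Tweedie \cite{MT}. For extinction we compare the passages of $M$ through a geometric sequence of levels with a birth and death chain. For non-extinction we single out the scales, called barriers, below which particles die much faster than they can cross the barrier itself. The main step is Lemma \ref{l:Psi}. It constructs a test function that gains a prescribed factor at each barrier, however long the stretches between barriers may be.

We write $\|x\|=\max_i x_i$. The letters $c,C$ denote positive constants that may change from line to line. Section \ref{s2} contains criteria for extinction and non-extinction. The main results are proved in Section \ref{s3}. Two auxiliary results are proved in Section \ref{s4}.

\section{Criteria for extinction and non-extinction}\label{s2}

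We start with a version of \cite[Lemma 5.2]{BBF}, whose proof is given in Section \ref{s4}.

\begin{lemma}\label{l:zero}
Almost surely on $\{\tau_\infty<\infty\}$ we have $M_t\to0$.
\end{lemma}

By a \emph{test function} we mean a function $F$ on $[0,1]^N$ that is a smooth function of finitely many quantities $f(x_i)$. Here each $f$ is continuous on $[0,1]$ and $C^1$ on $(0,1]$, has a piecewise continuous second derivative on $(0,1]$, and satisfies $f'(1)=0$. For $x\in(0,1]^N$ put
\[
\cL F(x):=\sum_{i=1}^N\frac{\partial_i^2F(x)}{m(x_i)} .
\]
If $x_i=0$ and the other coordinates are positive, put
\[
\cJ F(x):=\frac1{N-1}\sum_{j\ne i}\big[F(x^{i\to j})-F(x)\big],
\]
where $x^{i\to j}$ is $x$ with $x_i$ replaced by $x_j$.

\begin{lemma}\label{l:ito}
Let $F$ be a test function, and let $f_1,f_2$ be bounded measurable functions with $\cL F\le f_1$ and $\cJ F\le f_2$. Then for each $k$, the process
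\[
F(Y_t)-\int_0^tf_1(Y_s)\,\dd s-\sum_{j:\,\tau_j\le t}f_2(Y_{\tau_j-})
\]
stopped at $\tau_k$ is a supermartingale.
\end{lemma}

\begin{proof}
Between two jumps, apply It\^o's formula until the smallest coordinate falls to $1/n$, and let $n\to\infty$ by bounded convergence. Reflection contributes nothing, because $\partial_iF=0$ when $x_i=1$. At time $\tau_j$, the conditional mean of the increment of $F(Y)$, given the path before the jump, is $\cJ F(Y_{\tau_j-})$.
\end{proof}

The first criterion bounds the probability of extinction.

\begin{proposition}\label{p:crit1}
Let $F\ge0$ be a test function with $\cJ F\le0$ and $\cL F(x)\le\lambda1_{\{\|x\|\ge a\}}$, where $\lambda,a>0$. Then for all $T>0$,
\begin{align}
F(0)\,\PP_x\{\tau_\infty\le T\}&\le F(x)+\lambda T,\label{c1}\\
F(0)\,\PP_x\{M_t\to0,\ M_t<a\text{ for all }t<\tau_\infty\}&\le F(x).\label{c2}
\end{align}
\end{proposition}

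\begin{proof}
Lemma \ref{l:ito} gives $\EE_x[F(Y_{T\wedge\tau_k})]\le F(x)+\lambda T$. On $\{\tau_\infty\le T\}$ we have $F(Y_{T\wedge\tau_k})\to F(0)$ by Lemma \ref{l:zero}, so Fatou's lemma yields \eqref{c1}. For \eqref{c2}, stop also at the first time that $M\ge a$, and take $T=k\to\infty$.
\end{proof}

The second criterion is a comparison with a birth and death chain. Given $K\ge2$, put $\ell_n=K^{-n}$ for $n\ge0$. Let $\sigma_n$ be the hitting time of $\{\ell_{n+1},\ell_{n-1}\}$ by $M$ for $n\ge1$, and let $\sigma_0$ be its hitting time of $\ell_1$. Suppose that $\ell_{n+1}<M_0\le\ell_n$. Then $\sigma_n<\tau_\infty$ whenever $\tau_\infty<\infty$, by Lemma \ref{l:zero}.

\begin{proposition}\label{p:crit2}
Let $\rho_0=0$, $\rho_n>0$ for $n\ge1$, and $0<t_n<\infty$ for $n\ge0$. Suppose that whenever $\ell_{n+1}<\|x\|\le\ell_n$,
\[
\EE_x[\sigma_n]\le t_n
\qquad\text{and, if } n\ge1,\qquad
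\PP_x\{M_{\sigma_n}=\ell_{n-1}\}\le\frac{\rho_n}{1+\rho_n}.
\]
Put $\pi_{n,j}=\prod_{i=n+1}^j\rho_i$ for $j\ge n$.
\begin{itemize}
\item[(i)] If $\sum_j\pi_{0,j}<\infty$, then $M_t\to0$ almost surely.
\item[(ii)] For all $x$, $\ \EE_x[\tau_\infty]\le\sum_{n\ge0}(1+\rho_n)t_n\sum_{j\ge n}\pi_{n,j}$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $\xi_0$ by $\ell_{\xi_0+1}<M_0\le\ell_{\xi_0}$. Run the system for the time $\sigma_{\xi_0}$, let $\ell_{\xi_1}$ be the level reached, and repeat. We obtain a sequence $(\xi_k)$ with steps $\pm1$. Let $T_k<\tau_\infty$ be the total duration of the first $k$ steps. For a positive summable sequence $(d_j)$ put $f(n)=\sum_{j\ge n}d_j$ and $d_{-1}=0$. On $\{\xi_k=n\}$, the conditional mean of $f(\xi_{k+1})-f(\xi_k)$ is at most
\[
(\rho_nd_{n-1}-d_n)/(1+\rho_n).
\]

(i) With $d_j=\pi_{0,j}$, the sequence $f(\xi_k)$ is a nonnegative supermartingale, so it converges. As $f$ is strictly decreasing and $\xi$ moves at every step, $\xi_k\to\infty$. Thus $M_t\to0$ as $t\uparrow\lim_kT_k$. Since $M$ is continuous and positive before $\tau_\infty$, we have $\lim_kT_k=\tau_\infty$.

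(ii) We may assume that the right-hand side is finite, and then (i) applies. Take $d_j=\sum_{n\le j}(1+\rho_n)t_n\pi_{n,j}$, so that $d_n=\rho_nd_{n-1}+(1+\rho_n)t_n$. Then $f(\xi_k)+T_k$ is a supermartingale, and $\EE_x[\tau_\infty]\le f(0)$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s3}

\subsection{Preliminaries}

We use the Green function of $Z$; see \cite{IM}. Started at $y$, the process spends the expected time
\begin{equation}\label{green}
(y\wedge z)\,m(z)\,\dd z
\end{equation}
in $\dd z$ before it hits $0$. If it is also killed at a level $a\in(y,1]$, this expression is multiplied by $1-(y\vee z)/a$. Two copies of $Z$ can be coupled so that their initial order is preserved.

For an interval $J\subset(0,1]$ define
\begin{equation}\label{vJ}
H_J:=\int_Jz\,m(z)\,\dd z,\qquad v_J(y):=\frac1{H_J}\int_J(y\wedge z)\,m(z)\,\dd z .
\end{equation}
The function $v_J$ is concave and nondecreasing. It vanishes at $0$, equals $1$ on $[\sup J,1]$, and satisfies $Lv_J=-1_J/H_J$.

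\subsection{Extinction}\label{ss:ext}

In this subsection $N$ is fixed, and
\[
K:=6N\,2^{18N^2}.
\]
Constants depend only on $N$ and $D$. Write $h_n=h(\ell_n)$, $\ell_{-1}=1$, $h_{-1}=h(1)$ and $\Delta_n=h_{n-1}-h_{n+1}$.

We first show that the whole system can always move down one level with probability bounded below.

\begin{lemma}\label{l:down}
Let $b<\|x\|\le y\le1$ and $y\le K^2b$. With $\PP_x$-probability at least $c$, the process $M$ hits $b$ before time $Ch(b)$ and before it hits $2y$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the exit time of $Z$ from $(0,2y)$, and put $H=h(2y\wedge1)$. By \eqref{D} we have $H\le Ch(b)$. By \eqref{green}, the mean of $\zeta$ is at most $H$ from every starting point, so Kac's moment formula bounds its second moment by $2H^2$.

Start $Z$ at $\|x\|$, and let $E_s=\{\zeta>s,\ Z_s<b\}$. The Green function gives $\int_0^\infty\PP(E_s)\,\dd s\ge h(b)/2$. For $T=8H^2/h(b)$ we have
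\[
\int_T^\infty\PP(E_s)\,\dd s\le\int_T^\infty 2H^2s^{-2}\,\dd s=h(b)/4 .
\]
Hence there is a time $s\le T\le Ch(b)$ with
\[
q:=\PP(E_s)\ge\frac{h(b)^2}{32H^2}\ge c .
\]
Fix this $s$. Let $q_t$ be the conditional probability of $E_s$ given the path up to time $t$. It is a martingale with $q_0=q$ and $q_s=1_{E_s}$. Stopping it when it first falls to $q/2$ or below shows that
\begin{equation}\label{half}
\PP\big\{E_s,\ q_t\ge q/2\text{ for all }t\le s\big\}\ge q/2 .
\end{equation}

Let $a$ be a label with $x_a=\|x\|$. The first lives of the $N$ particles are independent. We require that the first life of $a$ lies in the event in \eqref{half}. We require of every other first life, stopped at $0$, that it stays below $2y$ up to time $s$ and is in $[0,b)$ at time $s$. By the order-preserving coupling, each of the latter events has probability at least $q$.

Now condition on the first lives. If the first life of $i\ne a$ ends at a time $t<s$, we require that $i$ jumps onto $a$. We also require that its second life stays in $(0,2y)$ up to time $s$ and is below $b$ at time $s$. By the Markov property this has probability $q_t/(N-1)\ge q/(2N)$, where $q_t$ is evaluated along the path of $a$. These events are conditionally independent for different $i$.

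All the requirements are met with probability at least $(q/2N)^{2N}$. In that case $M_s<b$ and $M<2y$ on $[0,s]$.
\end{proof}

Call the index $n\ge0$ \emph{flat} if $\Delta_n\le h_{n+1}/(2N^2)$. At a flat index few jumps occur, and therefore $M$ is unlikely to move up.

\begin{lemma}\label{l:flat}
If $n$ is flat and $\ell_{n+1}<\|x\|\le\ell_n$, then $\EE_x[\sigma_n]\le4N^2\Delta_n$. If moreover $n\ge1$, then $\PP_x\{M_{\sigma_n}=\ell_{n-1}\}\le1/3$.
\end{lemma}

\begin{proof}
Let $\Lambda_t$ be the number of jumps up to time $t$, and let $\sigma=\sigma_n\wedge k\wedge\tau_k$. The function $F(x)=-\sum_iv_{(0,\ell_{n+1}]}(x_i)$ takes values in $[-N,0]$. It satisfies $\cL F\le N/h_{n+1}$, and $\cJ F\le-1/N$ when $\|x\|\ge\ell_{n+1}$. Lemma \ref{l:ito} gives
\[
\EE_x[\Lambda_\sigma]\le N^2+N^2\,\EE_x[\sigma]/h_{n+1}.
\]
At each time before $\sigma$, some particle is in $[\ell_{n+1},\ell_{n-1}]$. By \eqref{green}, every life spends an expected time at most $\Delta_n$ in this interval. Hence
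\[
\EE_x[\sigma]\le(N+\EE_x[\Lambda_\sigma])\,\Delta_n .
\]
Since $n$ is flat, the two inequalities give $\EE_x[\Lambda_\sigma]\le3N^2$ and $\EE_x[\sigma]\le4N^2\Delta_n$. Letting $k\to\infty$, we obtain the same bounds for $\sigma_n$.

A jump at most doubles the sum of the coordinates. So $2^{-\Lambda_t}\sum_iY^i_t$, stopped at $\sigma_n$, is a nonnegative supermartingale with initial value at most $N\ell_n$. Therefore
\[
\PP_x\{M_{\sigma_n}=\ell_{n-1}\}\le\PP_x\{\Lambda_{\sigma_n}>18N^2\}+2^{18N^2}N/K\le1/3 . \qedhere
\]
\end{proof}

\begin{proposition}\label{p:ext}
For every $N\ge2$ there is $p=p(N,D)\ge1$ such that $\EE_x[\tau_\infty]\le CI_p$ for all $x$. If $S_p<\infty$, then $M_t\to0$ almost surely.
\end{proposition}

\begin{proof}
We verify the assumptions of Proposition \ref{p:crit2}. Lemma \ref{l:down} with $b=\ell_{n+1}$ and $y=\ell_{n-1}$, applied repeatedly with the Markov property, gives $\EE_x[\sigma_n]\le Ch_{n+1}$. This is at most $C\Delta_n$ if $n$ is not flat. In view of Lemma \ref{l:flat}, we may take $t_n=C\Delta_n$ for all $n$. Lemma \ref{l:down} with $b=\ell_{n+1}$ and $y=\ell_n$ allows us to take $\rho_n=C$ for all $n\ge1$. For flat $n$ we take $\rho_n=1/2$ instead.

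Each index $i$ that is not flat has $h_{i-1}/h_{i+1}>1+1/(2N^2)$, while
\[
\prod_{i=n+1}^j\frac{h_{i-1}}{h_{i+1}}\le\Big(\frac{h_n}{h_{j+1}}\Big)^2 .
\]
Hence $\pi_{n,j}\le2^{-(j-n)}(h_n/h_{j+1})^{P}$ for some $P=P(N,D)\ge1$. Put $\vartheta=2\log_2K$ and $p=P\vartheta$. The inequality $u\le1+u^\vartheta$, with $u=2^{-(j-n)/2}(h_n/h_{j+1})^P$, gives
\[
\pi_{n,j}\le2^{-(j-n)/2}+K^{-(j-n)}(h_n/h_{j+1})^p .
\]
Define
\[
\varphi(y):=\int_0^1\Big(\frac{h(y)}{h(uy)}\Big)^p\dd u\ \ge1 .
\]
Summing over $j$, we get $\sum_{j\ge n}\pi_{n,j}\le C\varphi(\ell_n)$. Since $\varphi(1)=h(1)^pS_p$, the second assertion follows from Proposition \ref{p:crit2}(i).

By \eqref{D}, $\varphi(\ell_n)\le C\varphi(y)$ for $y\in[\ell_{n+1},\ell_{n-1}]$. Proposition \ref{p:crit2}(ii) therefore gives
\[
\EE_x[\tau_\infty]\le C\sum_n\Delta_n\varphi(\ell_n)\le C\int_0^1\varphi(y)\,\dd h(y)=CI_p . \qedhere
\]
\end{proof}

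\subsection{Non-extinction}\label{ss:non}

In this subsection $K\ge4$ is a free parameter, and we fix
\[
\beta=1/45,\qquad \varepsilon=1/50,\qquad R=5000 .
\]
Call $y\in(0,1]$ a \emph{barrier} if
\[
h(y)-h(y/2)\ge R\,h(y/K).
\]
A \emph{chain} is a finite sequence of barriers $y_1>\dots>y_r$ with $y_{l+1}\le y_l/K$. Given a chain, put
\[
J_l=[y_l/2,y_l],\qquad H_l=H_{J_l},\qquad b_l=y_l/K,
\]
so that $H_l\ge Rh(b_l)$. With the notation of \eqref{vJ}, let $v_l=v_{J_l}$, $w_l=v_{(0,b_l]}$ and $v_{r+1}=0$. Define
\[
u_l:=\tfrac12(v_l+v_l^2),\qquad \chi_l:=\tfrac12\big(\sqrt{w_l}+\sqrt{v_{l+1}}\big).
\]
The function $u_l$ measures how close a particle is to the $l$-th barrier. The function $\chi_l$ will convert the gain from future jumps into a drift. The following properties are proved in Section \ref{s4}.

\begin{lemma}\label{l:elem}
For $1\le l,n\le r$ the following hold.
\begin{itemize}
\item[(i)] $u_1\le\dots\le u_r\le1$, $\ u_l(y)\ge\frac12\min(1,y/y_l)$, and $u_l=1$ on $[y_l,1]$. Moreover,
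\[
0\le u_l'\le\tfrac32v_l',\qquad u_l''\ge(v_l')^2-\tfrac32\,m\,1_{J_l}/H_l .
\]
\item[(ii)] $\chi_l$ is concave and nondecreasing, takes values in $[0,1]$, and is constant on $[b_l,1]$. Moreover,
\[
(\chi_l')^2\le-\chi_l\chi_l'',\qquad
-L\chi_l\ge\frac14\Big(\frac{1_{(0,b_l]}}{h(b_l)}+\frac{1_{J_{l+1}}}{H_{l+1}}\Big),
\]
where the last term is omitted for $l=r$.
\item[(iii)] $\big(\sum_{l\le n}v_l'\big)^2\le10\sum_{l\le n}(v_l')^2$, and $\sum_{l:\,y_l>y}\chi_l(y)\le6$ for all $y$.
\end{itemize}
\end{lemma}

Given $G\ge2$, define
\begin{gather*}
Q_l(x):=\sum_{i=1}^Nu_l(x_i)\Big[1-\frac\varepsilon N\sum_{j\ne i}\chi_l(x_j)\Big],\qquad
F_n:=\exp\Big\{-\beta\sum_{l\le n}Q_l\Big\},\\
\Psi:=\sum_{n=1}^rG^ny_nF_n ,
\end{gather*}
with $F_0=1$. Then $\Psi$ is a nonnegative test function and $\Psi(0)\ge G^ry_r$.

\begin{lemma}\label{l:Psi}
Suppose that $N\ge360K\log(10^4GK)$. Then for every chain,
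\[
\cJ\Psi\le0,\qquad \cL\Psi(x)\le\frac{Ny_1}{H_1}\,1_{\{\|x\|\ge y_1/2\}} .
\]
Moreover, $\Psi(x)\le C(x)\,y_1$ for $x\in(0,1]^N$, where $C(x)$ depends only on $G$ and $\min_ix_i$.
\end{lemma}

\begin{proof}
Put $U_l=\sum_iu_l(x_i)$, so that $Q_l\ge U_l/2$. As a function of the single coordinate $x_i$,
\begin{equation}\label{Qi}
Q_l=\alpha_{l,i}\,u_l(x_i)-\gamma_{l,i}\,\chi_l(x_i)+\text{const},
\end{equation}
where
\[
\alpha_{l,i}=1-\frac\varepsilon N\sum_{j\ne i}\chi_l(x_j)\in[\tfrac12,1],\qquad
\gamma_{l,i}=\frac\varepsilon N\sum_{j\ne i}u_l(x_j)\in[0,\varepsilon].
\]
In Steps 1 and 2 we fix $n$ and write $Q=\sum_{l\le n}Q_l$.

\smallskip
\emph{Step 1. The jumps.} Let $x_i=0$. Then $\gamma_{l,i}=\varepsilon U_l/N\le\varepsilon U_n/N$ for $l\le n$. By \eqref{Qi}, moving particle $i$ to $x_j$ changes $Q$ by
\[
\delta_j=\sum_{l\le n}\big[\alpha_{l,i}u_l(x_j)-\gamma_{l,i}\chi_l(x_j)\big].
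\]
If $y_l\le x_j$, the $l$-th term is at least $\frac12-\varepsilon\ge\frac14u_l(x_j)$. For the remaining terms we use Lemma \ref{l:elem}(iii). This gives
\[
\delta_j\ge\tfrac14u_n(x_j)-6\varepsilon U_n/N .
\]
Since $\e^{-u}\le1-u/2$ on $[0,1]$ and $6\varepsilon\le1/8$,
\[
\frac1{N-1}\sum_{j\ne i}\e^{-\beta\delta_j}
\le\Big(1-\frac{\beta U_n}{8(N-1)}\Big)\e^{6\beta\varepsilon U_n/N}\le1 .
\]
Thus $\cJ F_n\le0$, and so $\cJ\Psi\le0$.

\smallskip
\emph{Step 2. The drift of $F_n$.} In this step all functions of one variable are evaluated at $x_i$, and sums are over $l\le n$. By \eqref{Qi}, $\partial_iQ$ is the difference of two nonnegative sums. Lemma \ref{l:elem} and the Cauchy--Schwarz inequality give
\begin{align*}
(\partial_iQ)^2&\le\Big(\sum_l u_l'\Big)^2+\Big(\sum_l\gamma_{l,i}\chi_l'\Big)^2
\le\frac{45}2\sum_l(v_l')^2+6\varepsilon\sum_l\gamma_{l,i}(-\chi_l''),\\
\partial_i^2Q&\ge\sum_l\Big[\frac12(v_l')^2-\frac{3m1_{J_l}}{2H_l}+\gamma_{l,i}(-\chi_l'')\Big].
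\end{align*}
In the first line we used that $\chi_l'(x_i)=0$ unless $y_l>x_i$. Since $\beta=1/45$,
\[
\beta(\partial_iQ)^2-\partial_i^2Q\le\sum_l\Big[\frac{3m1_{J_l}}{2H_l}-\frac12\gamma_{l,i}(-\chi_l'')\Big].
\]
Let $n_l$ be the number of coordinates of $x$ in $J_l$. We divide by $m(x_i)$, sum over $i$ and use Lemma \ref{l:elem}(ii) to obtain
\begin{equation}\label{LF}
\cL F_n\le\beta F_n\sum_{l\le n}\bigg[\frac{3n_l}{2H_l}
-\frac1{8h(b_l)}\sum_{i:\,x_i\le b_l}\gamma_{l,i}
-\frac1{8H_{l+1}}\sum_{i:\,x_i\in J_{l+1}}\gamma_{l,i}\bigg].
\end{equation}
The last term is absent for $l=r$.

\smallskip
\emph{Step 3. Barriers that most particles have passed.} Say that the barrier $l$ is \emph{held} if more than $N/2$ coordinates of $x$ exceed $b_l$. Suppose that it is not held. Then at least $N/2$ indices $i$ have $x_i\le b_l$. Each of them has $\gamma_{l,i}\ge\varepsilon n_l/(4N)$, because $u_l\ge1/4$ on $J_l$. Hence
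\[
\frac1{8h(b_l)}\sum_{i:\,x_i\le b_l}\gamma_{l,i}\ge\frac{\varepsilon R\,n_l}{64H_l}\ge\frac{3n_l}{2H_l}.
\]
So the first term of the $l$-th bracket in \eqref{LF} is absorbed by the second.

\smallskip
\emph{Step 4. Barriers that are held.} If $l$ is held, then so is every $k\ge l$, and $Q_k\ge U_k/2\ge N/(8K)$ for these $k$. Our assumption on $N$ means that
\[
\theta:=G\,\e^{-\beta N/(8K)}\le\frac{\varepsilon}{200K}.
\]
Therefore
\begin{equation}\label{tail}
\sum_{n\ge l}G^ny_nF_n\le G^{l-1}y_lF_{l-1}\sum_{j\ge1}\theta^j\le2\theta\,G^{l-1}y_lF_{l-1}.
\end{equation}
The terms $3n_l/(2H_l)$ in \eqref{LF}, summed over $n\ge l$, thus contribute to $\cL\Psi$ at most
\begin{equation}\label{loss}
3\theta\cdot\beta\,G^{l-1}y_lF_{l-1}\,n_l/H_l .
\end{equation}

Suppose that $l\ge2$. For each $i$, at least $N/4$ of the other coordinates exceed $b_l$. So
\[
\gamma_{l-1,i}\ge\frac\varepsilon4\cdot\frac{b_l}{2y_{l-1}}=\frac{\varepsilon\,y_l}{8Ky_{l-1}} .
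\]
Consider the third term of the last bracket in \eqref{LF} for $n=l-1$, which has not been used so far. Its contribution to $\cL\Psi$ is at most
\[
-\frac{\varepsilon}{64K}\cdot\beta\,G^{l-1}y_lF_{l-1}\,n_l/H_l .
\]
This absorbs \eqref{loss}, since $3\theta\le\varepsilon/(64K)$.

The only positive contribution that can remain is \eqref{loss} for $l=1$. It is at most $n_1y_1/H_1$, which proves the bound on $\cL\Psi$.

Finally, every barrier with $b_l<\min_ix_i$ is held. So the number $l_0$ of barriers that are not held is at most $1+\log_4(1/\min_ix_i)$. By \eqref{tail}, $\Psi(x)\le(l_0+1)G^{l_0}y_1$.
\end{proof}

It remains to relate the number of barriers to the integrals $S_p$ and $I_p$.

\begin{proposition}\label{p:non}
For every $p\ge1$ there is $N_0=N_0(p,D)$ such that the following hold for all $N\ge N_0$ and all $x$.
\begin{itemize}
\item[(i)] If $I_p=\infty$, then $\PP_x\{\tau_\infty<\infty\}=0$.
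\item[(ii)] If $S_p=\infty$, then $\PP_x\{M_t\to0\}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $k\ge2$ with $(1+kR)^p\le2^{k/2}$. Put
\[
K=2^k,\qquad G=D^{8kp},\qquad N_0=\lceil360K\log(10^4GK)\rceil .
\]
Constants below never depend on $y$, $z$ or the chain.

Divide $(0,1]$ into the cells $(K^{-j-1},K^{-j}]$, $j\ge0$. Call the $j$-th cell \emph{steep} if
\[
h(K^{-j})>(1+kR)\,h(K^{-j-1}).
\]
A steep cell contains a barrier. Indeed, one of its $k$ dyadic points $y$ satisfies
\[
h(y)-h(y/2)>R\,h(K^{-j-1})\ge R\,h(y/K).
\]
Fix one barrier in each steep cell.

For $0<z\le y\le1$, let $\nu=\nu(z,y)$ be the number of steep cells that meet $[z,y]$. Across a steep cell, $h$ grows by a factor at most $D^k$. Across any other cell it grows by a factor at most $K^{1/(2p)}$. Hence
\begin{equation}\label{count}
\Big(\frac{h(y)}{h(z)}\Big)^p\le C\Big(\frac yz\Big)^{1/2}D^{kp\nu}.
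\end{equation}
If $\nu\ge1$, take the barriers in every second one of these $\nu$ cells, starting with the highest. They form a chain $y_1>\dots>y_r$ with $r\ge\nu/2$, $y_1\le Ky$ and $y_r\ge z/K$. The corresponding test function satisfies
\begin{equation}\label{Psi0}
\Psi(0)\ge G^ry_r\ge D^{4kp\nu}z/K .
\end{equation}

(i) Suppose that $\PP_x\{\tau_\infty\le T\}>0$ for some $x$ and $T$. By \eqref{c1}, Lemma \ref{l:Psi} and $H_1\le h(1)$, we have $\Psi(0)\le Cy_1/H_1$ for every chain.

For the chain constructed above, $H_1\ge Rh(y_1/K)\ge c\,h(y_1)$. We also have $h(y)\le C(y/y_1)h(y_1)$. This is clear if $y\le y_1\le Ky$, and otherwise it follows from \eqref{count}, because $\nu(y_1,y)=1$. Thus $\Psi(0)\le Cy/h(y)$, and \eqref{Psi0} gives
\[
D^{4kp\nu}\le\frac{C\,y}{z\,h(y)} .
\]
This is also true when $\nu=0$. Inserting it in \eqref{count}, we find
\[
\Big(\frac{h(y)}{h(z)}\Big)^p\le C\Big(\frac yz\Big)^{3/4}h(y)^{-1/4},\qquad 0<z\le y\le1 .
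\]
Consequently
\[
I_p\le C\int_0^1y\,m(y)\,h(y)^{-1/4}\,\dd y=\tfrac43C\,h(1)^{3/4}<\infty .
\]

(ii) If there is no steep cell, then \eqref{count} shows that $S_p<\infty$. Otherwise let $y_1$ be the barrier in the highest steep cell. All chains constructed with $y=1$ start at this point.

Suppose that $\PP_x\{M_t\to0\}>0$. By the Markov property at a rational time, there is a state $x'$ from which, with positive probability, $M_t\to0$ and $M$ stays below $y_1/2$. By \eqref{c2} and Lemma \ref{l:Psi}, $\Psi(0)\le C$ for all chains that start at $y_1$. So \eqref{Psi0} gives $D^{4kp\nu(z,1)}\le C/z$. By \eqref{count}, $h(z)^{-p}\le Cz^{-3/4}$, and hence $S_p<\infty$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
In both theorems, (a) implies (b) by Proposition \ref{p:non}, and (b) clearly implies (c). If (a) fails, then Proposition \ref{p:ext} applies to every $N\ge2$ and shows that (c) fails. It also gives the bound on $\EE_x[\tau_\infty]$ in Theorem \ref{T1}.
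\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $s$ be the scale function with $s(0)=0$ and $s''=2gs'$, normalised by $s(1)=1$. Then $m(s(u))=2/s'(u)^2$ is nonincreasing, so \eqref{D} holds. Since $s$ is convex,
\[
h(s(u))=2\int_0^u\frac{s(v)}{s'(v)}\,\dd v\le u^2 .
\]

(i) If $g(u)\le\gamma/u$, then $s(u)\ge cu^{2\gamma+1}$. So $h(y)\le Cy^{2/(2\gamma+1)}$, and $S_p=\infty$ for $p=\gamma+1$. Now apply Theorem \ref{T2} and Lemma \ref{l:zero}.

(ii) Put $\rho=1/(2g)$. Then $\rho\to0$ and $\rho'\to0$ at $0$, and $(\rho s')'=(1+\rho')s'$. By l'H\^opital's rule, $s/(\rho s')\to1$. With $y=s(u)$ we get
\[
\frac{y\,m'(y)}{m(y)}=-\frac{2s(u)}{\rho(u)s'(u)}\longrightarrow-2 .
\]
So $m$ is regularly varying at $0$ with index $-2$, and $h$ is slowly varying by Karamata's theorem. Potter's bounds give $(h(y)/h(z))^p\le C_p(y/z)^{1/2}$ for $z\le y$; see \cite[Sections 1.5 and 1.6]{BGT}. Hence $I_p\le2C_ph(1)<\infty$ for every $p$, and Theorem \ref{T1} applies.
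\end{proof}

\begin{proof}[Proof of Example \ref{Ex}]
The function $m$ is decreasing, so \eqref{D} holds. Up to constant factors, $h(y)$ equals $\sum_k\varepsilon_k\min(1,(y/z_k)^2)$. In particular $h\ge c\,\varepsilon_{k+1}$ on $[z_{k+1},z_k]$, and
\[
S_p\le C+C\sum_kz_k\,\varepsilon_{k+1}^{-p}<\infty .
\]
Let $k$ be large, $z_k/2\le y\le z_k$ and $z\le z_k(\varepsilon_{k+1}/\varepsilon_k)^{1/2}$. Then $m(y)\ge c\,\varepsilon_kz_k^{-2}$, $h(y)\ge c\,\varepsilon_k$ and $h(z)\le C\varepsilon_{k+1}$. This region contributes at least $c\,\varepsilon_k^{3/2}\varepsilon_{k+1}^{-1/2}$ to $I_1$, and this quantity tends to infinity with $k$.
\end{proof}

\section{Appendix}\label{s4}

\begin{proof}[Proof of Lemma \ref{l:zero}]
Between its own jumps, $Y^i$ solves \eqref{sde} with a Brownian motion $B^i$. Let $0<\delta<\delta'<1$. The continuous martingale
\[
\int_0^{t\wedge\tau_\infty}1_{\{Y^i_s\ge\delta\}}\sqrt{2/m(Y^i_s)}\,\dd B^i_s
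\]
has a bounded integrand, so it converges as $t\uparrow\tau_\infty$ on $\{\tau_\infty<\infty\}$. Each downcrossing of $[\delta,\delta']$ by $Y^i$ contains a time interval over which this martingale decreases by $\delta'-\delta$. So there are only finitely many such downcrossings. It follows that each $Y^i$ has a limit at $\tau_\infty$. The limit is $0$ if particle $i$ jumps infinitely often.

Suppose that particle $i$ jumps only finitely often. Each jump of another particle lands on $i$ with conditional probability $1/(N-1)$. By the conditional Borel--Cantelli lemma, infinitely many of them do. So some particle $j$ lands on $i$ infinitely often. Since $Y^j_t\to0$, the limit of $Y^i$ is also $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:elem}]
By concavity and by \eqref{vJ},
\begin{equation}\label{vb}
\min(1,y/y_l)\le v_l(y)\le\min(1,2y/y_l).
\end{equation}
On $(0,y_l/2]$ the derivative $v_l'$ is a constant in $[1/y_l,2/y_l]$, and on $[y_l,1]$ it vanishes.

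(i) By \eqref{vb} and $y_{l+1}\le y_l/4$, we have $v_l\le v_{l+1}$ for $l<r$. The assertions follow from $v_l/2\le u_l\le v_l$ and
\[
u_l'=(\tfrac12+v_l)v_l',\qquad u_l''=(v_l')^2+(\tfrac12+v_l)v_l'' .
\]

(ii) Let $f$ be concave with $0<f\le1$, and put $\psi=\sqrt f$. Then
\[
-\psi''=-\frac{f''}{2\psi}+\frac{(\psi')^2}{\psi}.
\]
Hence $-\psi''\ge-f''/2$ and $(\psi')^2\le-\psi\psi''$. By the Cauchy--Schwarz inequality, the second property is preserved under taking averages. Apply this to $f=w_l$ and, for $l<r$, to $f=v_{l+1}$. Both are constant on $[b_l,1]$.

(iii) Fix $y<y_1$, since otherwise there is nothing to prove. Let $l_*$ be the largest index with $y_{l_*}>y$. Then $v_l'(y)=0$ for $l>l_*$, and $v_l'(y)\in[1/y_l,2/y_l]$ for $l<l_*$. Since the $y_l$ decrease by factors of at least $4$,
\[
\sum_{l\le l'}v_l'(y)\le3v_{l'}'(y),\qquad l'<l_* .
\]
The first inequality now follows from $(3a+b)^2\le10(a^2+b^2)$.

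For the second, let $l=l_*-j$ with $j\ge1$. By \eqref{vb}, $v_{l+1}(y)\le\min(1,2\cdot4^{1-j})$. Hence
\[
\sum_{l\le l_*}\sqrt{v_{l+1}(y)}\le4 .
\]
Next, $h(b_{k+1})\le H_{k+1}/R\le h(b_k)/4$ for all $k<r$. Split the integral that defines $w_l(y)$ at $b_{l'}$, where $l'=l+\lfloor j/2\rfloor<l_*$. This gives
\[
w_l(y)\le\frac{h(b_{l'})}{h(b_l)}+\frac y{b_{l'}}\le4^{-\lfloor j/2\rfloor}+4^{1-\lceil j/2\rceil}.
\]
Therefore $\sum_{l\le l_*}\sqrt{w_l(y)}\le1+3+4=8$, and so $\sum_{l\le l_*}\chi_l(y)\le6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M. Bieniek, K. Burdzy and S. Finch (2012): Non-extinction of a Fleming--Viot particle model. \emph{Probab. Theory Related Fields} \textbf{153}, 293--332.

\bibitem{BBP} M. Bieniek, K. Burdzy and S. Pal (2012): Extinction of Fleming--Viot-type particle systems with strong drift. \emph{Electron. J. Probab.} \textbf{17}, no.~11, 1--15.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987): \emph{Regular Variation}. Cambridge University Press.

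\bibitem{BHM} K. Burdzy, R. Ho{\l}yst and P. March (2000): A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm. Math. Phys.} \textbf{214}, 679--703.

\bibitem{Chen} M.-F. Chen (2004): \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed. World Scientific.

\bibitem{GK} I. Grigorescu and M. Kang (2012): Immortal particle for a catalytic branching process. \emph{Probab. Theory Related Fields} \textbf{153}, 333--361.

\bibitem{IM} K. It\^o and H. P. McKean (1965): \emph{Diffusion Processes and Their Sample Paths}. Springer.

\bibitem{KL} M. Kolb and M. Liesenfeld (2022): On non-extinction in a Fleming--Viot-type particle model with Bessel drift. \emph{Electron. J. Probab.} \textbf{27}, 1--28.

\bibitem{K} M. Kwa\'snicki (2023): Fleming--Viot couples live forever. arXiv:2307.04143.

\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou (2019): A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} \textbf{29}, 2523--2555.

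\bibitem{LL} Y. Lin and T. Lu (2026): Branching explosion of Brownian Fleming--Viot systems. arXiv:2610.18802.

\bibitem{MT} S. P. Meyn and R. L. Tweedie (1993): Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} \textbf{25}, 518--548.

\bibitem{V11} D. Villemonais (2011): Interacting particle systems and Yaglom limit approximation of diffusions with unbounded drift. \emph{Electron. J. Probab.} \textbf{16}, 1663--1692.

\bibitem{V14} D. Villemonais (2014): General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.} \textbf{18}, 441--467.

\end{thebibliography}

\end{document}
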